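\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\t{\tau}
\def\hb{\bar h}
\def\F{{\cal F}}
\def\Z{\mathbb{Z}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}
\def\Str{{\rm Str}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Exact On-Shell Form of One-Loop Couplings\\ in IR Regulated Heterotic String Theory}

\vskip .3in
{\bf ABSTRACT}
\end{center}

\begin{quotation}\noindent
The one-loop couplings of the heterotic string, regulated by the curved background of Kiritsis and Kounnas, are reduced exactly to the level-matched spectrum. The result holds for every allowed mass gap and for any four-dimensional ground state without physical tachyons, supersymmetric or not. It is the field theory proper-time integral with a universal ultraviolet subtraction, plus an explicit term due to the unphysical tachyon. Earlier on-shell formulae rely instead on the limit of the level-matched trace at zero proper time. We find the exact exponential growth rate of this trace and show that the limit often does not exist. In particular the sum rule $\Str{\bf 1}=0$ fails in all tachyon-free non-supersymmetric heterotic ground states in $D=4,6,8,10$. For the $SO(16)\times SO(16)$ string $\Str{\bf 1}=2112$. Finally, in orbifold models the Infrared Flow Equation extends to single gauge couplings to all orders in the mass gap, but no equation of this type is exact.
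\end{quotation}

\section{Introduction}

Four-dimensional heterotic ground states predict all their gauge couplings in terms of a single string coupling. At one loop the prediction takes the form
\be
{16\pi^2\over g_i^2(\mu)}=k_i\,{16\pi^2\over g_{str}^2}+\Delta_i(\mu)\,,
\ee
where $\mu$ is an infrared scale and $k_i$ is the level of the current algebra. The function $\Delta_i$ contains the logarithmic running due to the massless fields and the thresholds due to the string tower \cite{dkl}.

Kiritsis and Kounnas \cite{kk} defined $\Delta_i(\mu)$ by replacing flat space with an exact curved background of mass gap $\mu$. They obtained the couplings as integrals over the fundamental domain $\F$ and compared the massless contribution with field theory. They also derived an Infrared Flow Equation (IRFE) for differences of gauge couplings, and conjectured that single couplings obey one too. The limit $\mu\to0$, with its universal terms, was worked out in \cite{pr,kkpr}. In this limit BPS-saturated integrals can by now be evaluated in general \cite{hm,afp}. For other integrands there are Rademacher expansions \cite{rad}, but these are not organised by the particle spectrum.

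A full comparison with field theory requires an expression involving only the level-matched part $f_0(y)=\int_0^1d\t_1\,f(\t_1+iy)$ of the integrand $f$. The existing expressions rest on the Rankin--Selberg relation
\be
\int_\F{d^2\t\over\t_2^2}\,f={\pi\over3}\lim_{y\to0}f_0(y)\,.
\label{ks}
\ee
It was brought into string theory in \cite{ks} and led to the supertrace sum rules of \cite{dmm}, the first of which is $\Str{\bf 1}=0$. Combined with a regulator modelled on that of \cite{kk}, it underlies the on-shell running couplings of Abel, Dienes and Nutricati \cite{ad,adn}, which are the results closest to ours.

The obstruction is that the Rankin--Selberg method requires $f$ to grow at most like a power of $\t_2$ \cite{zag}. Heterotic integrands contain unphysical tachyons and grow exponentially, so the method does not cover them \cite{afp,abll}. In two dimensions a finite correction to (\ref{ks}) is known \cite{ks,dmm2}. For $D>2$ it has been argued that there is none \cite{dmm,ad}, and (\ref{ks}) is commonly used as it stands (see e.g.\ \cite{cptw}). Whether $f_0$ converges at all in the presence of unphysical tachyons was raised as an open question in \cite{card}.

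Our idea is to avoid the limit $y\to0$. The regulator of \cite{kk} is built from the derivative of a circle partition function with respect to its radius. By T-duality this derivative vanishes at the self-dual radius, and this can be used to fix the $\mu$-independent part of the coupling. The method works because the level-matched trace never grows faster than $e^{\pi/y}$ times a power, which is exactly what is needed to reach that radius. We obtain the following results.

{\bf 1.} An exact, convergent on-shell formula for the regulated couplings, eqs.\ (\ref{main}) and (\ref{main2}). It includes the constant term and assumes neither supersymmetry nor small $\mu$.

{\bf 2.} The exact exponential growth rate of $f_0$, eq.\ (\ref{rate}). For the gauge couplings on $K3\times T^2$ it shows that $f_0$ has no limit at any point of the $(T,U)$ moduli space.

{\bf 3.} The value of $\Str{\bf 1}$ in the cases where it exists, eq.\ (\ref{str}). Without supersymmetry it is not zero.

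{\bf 4.} An answer to the conjecture of \cite{kk} for the orbifolds considered there. Single couplings obey an IRFE to all orders in $\mu$, eq.\ (\ref{allorders}), but no IRFE with constant coefficients, of any order, holds exactly.

Several ingredients are not new. Unfolding $\F$ against a circle sum goes back to \cite{unf}, and was used in \cite{ks,card,ad}. The non-analytic behaviour of heterotic amplitudes at the self-dual radius was found in \cite{ovm} (see also \cite{flo}). Section 3 adapts the circle method of Hardy, Ramanujan and Rademacher, with $\t$ and $\bar\t$ continued independently as in \cite{rad}. To our knowledge the four results above have not appeared before.

\section{The Regulated One-loop Amplitudes}

We set $\alpha'=1$. The partition function of a circle of radius $R$ is
\be
Z(R)=R\sum_{m,n\in\Z}e^{-\pi R^2|m+n\t|^2/\t_2}
=\sqrt{\t_2}\sum_{m,n\in\Z}e^{2\pi imn\t_1}\,e^{-\pi\t_2(m^2/R^2+n^2R^2)}\,.
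\label{Z}
\ee
It is modular invariant, holomorphic for $|\arg R|<\pi/4$, and satisfies $Z(R)=Z(1/R)$.

The background of \cite{kk} is a linear dilaton times the $SO(3)$ projection of $SU(2)_k$, with $k=2,4,\dots$ and $\mu^2=1/(k+2)$. Per unit volume, it multiplies the flat space integrand by
\be
G(\mu)=2Z'\!\left({1\over\mu}\right)-Z'\!\left({1\over2\mu}\right),
\ee
where the prime is $\partial_R$. This is $\Gamma_0/V$ in the notation of \cite{kk}, and eq.\ (2.12) of \cite{kkpr}. The quantities to be computed are
\be
\Delta_f(\mu)=\int_\F{d^2\t\over\t_2^2}\,G(\mu)\,f\;,\qquad
f=\sum_\alpha\t_2^\alpha\sum_{h,\hb}a_\alpha(h,\hb)\,q^h\bar q^{\hb}\,.
\label{f}
\ee
As usual, $\int_\F$ means the limit $L\to\infty$ of the integral over $\F_L=\F\cap\{\t_2\le L\}$. We will use only the following properties of $f$.

{\bf (a)} It is modular invariant, $h-\hb\in\Z$, and $\alpha$ runs over finitely many integers.

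{\bf (b)} The weights satisfy $h\ge-1/2$ and $\hb\ge-1$. Finitely many pairs lie below any given value of $h+\hb$, and the series converges absolutely for $\t_2>0$.

{\bf (c)} There are no physical tachyons: $a_\alpha(h,h)=0$ for $h<0$.

These hold for the vacuum amplitude of any tachyon-free heterotic ground state in even dimension $D$ with a compact internal theory. There $\alpha=1-D/2$. They also hold for the gauge couplings. With supersymmetry, $\Delta_i=\Delta_{f_i}$ with \cite{kk,kkpr}
\be
f_i={i\t_2\over\pi|\eta|^4}\sum_{a,b}{\partial_\t\vartheta[^a_b]\over\eta}
\left(\bar P_i^2-{k_i\over4\pi\t_2}\right)C[^a_b]\,,
\label{gauge}
\ee
where $C[^a_b]$ is the internal trace and $\bar P_i$ the gauge charge. Without supersymmetry, and for the $R^2$ coupling, the formulae of \cite{kk} contain further integrals with explicit powers of $\mu$ in front. In some of them $\t$-derivatives act on $G$. Integration by parts brings these to the form (\ref{f}) without increasing the largest $\alpha$.

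The level-matched trace is
\be
f_0(y)=\sum_\alpha y^\alpha\sum_{h\ge0}a_\alpha(h,h)\,e^{-\pi M^2y}\;,\qquad M^2=4h\,.
\ee
Here and below ``on-shell'' refers to the terms $h=\hb$ of $f$, with all operator insertions included.

The terms of $f$ that grow exponentially have $h+\hb<0$. For such a term $h-\hb=0$ is excluded by (c), while $h-\hb\le-1$ and $h-\hb\ge2$ are excluded by (b). Thus the unphysical tachyons form a finite set with
\be
\hb=h-1\;,\qquad 0\le h<{1\over2}\;,\qquad t_\alpha(h)\equiv a_\alpha(h,h-1)\,.
\label{tach}
\ee
The term $h=0$ is the proto-graviton, in which the right-movers are in their vacuum. We write $t_\alpha=t_\alpha(0)$.

The following exponent will control all convergence questions:
\be
\kappa=\begin{cases}
1&\text{if $t_\alpha\ne0$ for some $\alpha\ge1$,}\\[2pt]
\max\{1-2h:\ 0<h<{1\over2},\ t_\alpha(h)\ne0\text{ for some }\alpha\}&\text{otherwise,}
\end{cases}
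\label{kappa}
\ee
with $\kappa=0$ when the set is empty. For the vacuum amplitude $\kappa<1$. The same is true for all gauge couplings, because the term $\alpha=1$ comes with $\bar P_i^2$ and the proto-graviton is neutral. The case $\kappa=1$ is needed for gravitational couplings.

\section{Unphysical Tachyons and the Level-Matched Trace}

On the line $\t_2=y$ the function $f$ can be as large as $e^{2\pi/y}$. We will show that its average is much smaller:
\be
|f_0(y)|\le C\,y^{-p}\,e^{\pi\kappa/y}\;,\qquad0<y<1\,.
\label{bound}
\ee
Here and below $C$ and $p$ denote constants that depend only on $f$.

The function $f$ is bounded on all images of the compact set $\F_1$. Any other point of the line lies in one of the disjoint Ford discs $\im\gamma\t>1$. The disc of an element $\gamma$ with lower row $(c,d)$ touches the real axis at $-d/c$ and has diameter $1/c^2$. It meets the line only if $Y\equiv c^2y<1$, so at most $1/y$ discs contribute in one period. It is therefore enough to bound each contribution uniformly.

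In a given disc put $\t=-d/c+y(u+i)$. Then, with $x_\gamma$ real,
\be
\gamma\t=x_\gamma-{1\over Y(u+i)}\;,\qquad
\gamma\bar\t=x_\gamma-{1\over Y(u-i)}\;,\qquad
\im\gamma\t={1\over Y(1+u^2)}\,,
\ee
and the chord is $|u|\le u_0$ with $u_0^2=1/Y-1$. If $Y\ge1/2$ then $\im\gamma\t\le2$ and $f$ is bounded on the chord. We thus take $Y<1/2$, so that $u_0>1$.

Expand $f(\t)=f(\gamma\t)$ as in (\ref{f}). Since $1\le\im\gamma\t\le1/y$, the terms with $h+\hb\ge0$ add up to ${\cal O}(y^{-p})$. Each tachyon (\ref{tach}) gives, up to a constant phase,
\be
t_\alpha(h)\,{y\over Y^\alpha}\int_{-u_0}^{u_0}{du\over(1+u^2)^\alpha}\,
\exp\left[-{2\pi i\over Y}\left({h\over u+i}+{1-h\over u-i}\right)\right].
\label{chord}
\ee
The integrand is holomorphic for $u\ne\pm i$. The modulus of the exponential is $e^{2\pi E(u)/Y}$, with
\be
E(u)=h\,\im{1\over u+i}+(1-h)\,\im{1\over u-i}\,.
\ee

On the real segments $1\le|u|\le u_0$ we have $E=(1-2h)/(1+u^2)\le(1-2h)/2$. We deform the remaining segment $[-1,1]$ into the lower half of the unit circle, passing above $u=-i$ along a small arc of radius $Y$. In the closed unit disc $\im(u+i)^{-1}\le-1/2$. On the unit circle $\im(u-i)^{-1}=1/2$, and on the small arc it equals $1/2+{\cal O}(Y)$. Along the whole path, therefore,
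\be
E\le{1-2h\over2}+{\cal O}(Y)\;,\qquad Y\le|1+u^2|\le{1\over Y}\,.
\ee
Since $Y\ge y$, the integral (\ref{chord}) is ${\cal O}(y^{-p}e^{\pi(1-2h)/y})$. This agrees with (\ref{bound}) for all terms except those with $h=0$ and $\alpha\le0$.

For these last terms the integrand has no singularity at $u=-i$, and we may deform further. The circle $\im(u-i)^{-1}=Y$ has diameter $1/Y$ and passes through $\pm u_0$. On its arc in the lower half plane the exponential has modulus $e^{2\pi}$, so (\ref{chord}) is ${\cal O}(y^{-p})$. This completes the proof of (\ref{bound}).

\section{One-loop Couplings at Finite Mass Gap}

We now turn to the couplings. They are given by
\be
\Delta_f(\mu)=2W\!\left({1\over\mu}\right)-W\!\left({1\over2\mu}\right),\qquad
W(R)=\int_\F{d^2\t\over\t_2^2}\,Z'(R)\,f\,.
\label{W}
\ee
We will compute $W$ twice, once with each form of (\ref{Z}).

Start with the second form, and split $\F$ at $\t_2=1$. The compact part gives the derivative of a function that is holomorphic for $|\arg R|<\pi/4$ and invariant under $R\to1/R$. In the upper part the $\t_1$ integral sets $mn=\hb-h$ and leaves a sum of terms
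\be
a_\alpha(h,\hb)\;\partial_R\int_1^\infty dy\,y^{\alpha-3/2}e^{-\pi\lambda y}\;,\qquad
\lambda=2(h+\hb)+{m^2\over R^2}+n^2R^2\,.
\ee
The terms $m=n=0$ are absent from $Z'$. For $h+\hb\ge0$ all others have $\re\lambda>0$ in the sector. By (b) their sum converges locally uniformly, and the exchange $m\leftrightarrow n$ shows that the sum of the integrals is invariant under $R\to1/R$. For a tachyon only $(m,n)=\pm(1,-1)$ contribute, with
\be
\lambda_h=\left(R-{1\over R}\right)^2+4h\,.
\ee
For integer $\alpha$ the $y$ integral equals $\Gamma(\alpha-{1\over2})(\pi\lambda)^{1/2-\alpha}$ plus an entire function of $\lambda$. Hence for real $R>1$
\be
W(R)=H'(R)+\sum_h\sigma_h'(R)\;,\qquad
\sigma_h=2\sum_\alpha t_\alpha(h)\,\Gamma(\alpha-\tfrac12)\,(\pi\lambda_h)^{1/2-\alpha}\,,
\label{struct}
\ee
where $H$ is holomorphic for $|\arg R|<\pi/4$ and $H(R)=H(1/R)$.

It follows that $W$ is real analytic for $R>1$. Moreover $H$ and the $\sigma_h$ with $h>0$ are smooth at $R=1$ and duality invariant, so their derivatives vanish there. This gives
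\be
\lim_{R\downarrow1}\left[W(R)-\sigma_0'(R)\right]=0\,.
\label{bc}
\ee
When $\kappa<1$ we have $\sigma_0=-4\pi t_0(R-1/R)+{\cal O}((R-1)^3)$, so that $W(R)\to-8\pi t_0$. Note that this limit can be non-zero although $Z'(1)=0$.

Next we use the first form of (\ref{Z}). Writing $(n,m)=N(c,d)$ with $c,d$ coprime,
\be
Z'(R)=1+\sum_{\gamma\in\Gamma_\infty\backslash PSL(2,\Z)}\left[\psi_R(\im\gamma\t)-1\right],
\ee
where $\Gamma_\infty$ is the group of translations and
\be
\psi_R(y)=\sum_{N\in\Z}\left(1-{2\pi R^2N^2\over y}\right)e^{-\pi R^2N^2/y}
={2\pi y^{3/2}\over R^3}\sum_{m\in\Z}m^2e^{-\pi m^2y/R^2}\,.
\label{psi}
\ee
The two expressions are related by Poisson resummation. On $\F$ the moduli of the terms with $c\ne0$ add up to ${\cal O}(\t_2^{3/2}e^{-\pi R^2\t_2})$, while $f={\cal O}(\t_2^pe^{2\pi\t_2})$. For $R^2>2$ these terms are absolutely integrable, and unfold to the part of the strip $|\t_1|\le1/2$ below $\F$. Adding the remaining terms we find
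\be
W(R)=\lim_{L\to\infty}\left[\int_{\F_L}{d^2\t\over\t_2^2}\,f+\int_0^L{dy\over y^2}\,(\psi_R-1)f_0\right],\qquad R^2>2\,.
\label{unfold}
\ee
The modular integral cancels between two radii:
\be
W(R)-W(\tilde R)=\int_0^\infty{dy\over y^2}\left[\psi_R(y)-\psi_{\tilde R}(y)\right]f_0(y)\,.
\label{diff}
\ee

By (\ref{psi}), $\psi_R$ decays exponentially as $y\to\infty$, where $f_0$ grows at most like a power. As $y\to0$, $\psi_R-1={\cal O}(y^{-1}e^{-\pi\re R^2/y})$. The bound (\ref{bound}) then shows that the right side of (\ref{diff}) converges absolutely and is holomorphic for $\re R^2>\kappa$, $\re\tilde R^2>\kappa$. Since $\kappa\le1$ and $W$ is analytic for $R>1$, eq.\ (\ref{diff}) holds for {\em all} $R,\tilde R>1$. We may now let $\tilde R\downarrow1$ and use (\ref{bc}).

The combination of kernels that appears in (\ref{W}) is
\be
G_{FT}(\mu,y)\equiv2\psi_{1/\mu}-\psi_{1/(2\mu)}=4\pi\mu^3y^{3/2}\sum_{m\in2\Z+1}m^2e^{-\pi m^2\mu^2y}\,.
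\ee
This is precisely the regulator used in \cite{kk} for the effective field theory. For $\kappa<1$ the integral (\ref{diff}) is continuous at $\tilde R=1$, and we arrive at our main result:
\be
\boxed{\;\Delta_f(\mu)=\int_0^\infty{dy\over y^2}\left[G_{FT}(\mu,y)-\psi_1(y)\right]f_0(y)\;-\;8\pi t_0\;}
\label{main}
\ee
for $0<\mu<1/2$, that is for all $k\ge4$. The sum over states is performed first, and the integral is then absolutely convergent. For $\kappa=1$ the same steps give
\be
\Delta_f(\mu)=\lim_{R\downarrow1}\left\{\int_0^\infty{dy\over y^2}\left[G_{FT}(\mu,y)-\psi_R(y)\right]f_0(y)+\sigma_0'(R)\right\}.
\label{main2}
\ee
For the remaining value $k=2$ we have $G=2Z'(2)$, since $Z'(1)=0$. Then $\Delta_f=2W(2)$, which is again fixed by (\ref{bc}) and (\ref{diff}). For $\kappa<1$ this amounts to replacing $8\pi$ by $16\pi$ in (\ref{main}).

Eq.\ (\ref{main}) extends the comparison with field theory made in \cite{kk} from the massless sector to the whole spectrum. Every level-matched term contributes as a particle would in the same background. The ultraviolet cutoff $\psi_1$ depends neither on the ground state nor on $\mu$. Of the infinitely many terms that are not level matched, only the coefficient $t_0$ remains.

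If $\kappa<1$ and the unregulated integral converges, the same limit applied to (\ref{unfold}) gives
\be
\int_\F{d^2\t\over\t_2^2}\,f=\int_0^\infty{dy\over y^2}\left[1-\psi_1(y)\right]f_0(y)-8\pi t_0\,.
\label{flat}
\ee
This is the formula that replaces (\ref{ks}). It applies in particular to the one-loop cosmological constant.

We can test (\ref{flat}) on known integrals. From (\ref{psi}), the terms $1$ and $1/y$ in $f_0$ contribute $\pi/3$ and $\pi^2/15$ respectively. Let $\hat E_2=E_2-3/(\pi\t_2)$.

$\bullet$ For $f=1$ we recover the volume $\pi/3$.

$\bullet$ For $\bar f=j-744$ we have $f_0=0$ and $t_0=1$, and the integral is $-8\pi$.

$\bullet$ For $\bar f=\hat E_2E_4E_6/\eta^{24}$ we have $f_0=-264+720/(\pi y)$ and $t_0=1$. The integral is $-88\pi+48\pi-8\pi=-48\pi$.

All three agree with the formula of \cite{lnsw}, by which the integral of $\hat E_2^nF$, for $F$ weakly holomorphic of weight $-2n$, is $\pi/(3n+3)$ times the constant term of $E_2^{n+1}F$. Eq.\ (\ref{ks}) fails in the last two cases.

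We will also need the expansion at small $\mu$, for integrands with $\alpha\le1$. Let $A_f$ be the limit of $\int_{\F_L}f\,d^2\t/\t_2^2-a_1(0,0)\log L$. Integrating (\ref{unfold}) term by term,
\be
\Delta_f(\mu)=A_f+\sum_{\alpha,h}a_\alpha(h,h)\left[2w_\alpha\!\left(M,{1\over\mu}\right)-w_\alpha\!\left(M,{1\over2\mu}\right)\right],
\label{bessel}
\ee
where, with $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$,
\begin{align}
w_\alpha(M,R)&=\partial_R\Big[4R^\alpha M^{1-\alpha}\sum_{N\ge1}N^{\alpha-1}K_{\alpha-1}(2\pi NRM)\Big]&&(M>0)\,,\nonumber\\
w_\alpha(0,R)&=2(2\alpha-1)\,\xi(2-2\alpha)\,R^{2\alpha-2}&&(\alpha\le0)\,,\label{w}\\
w_1(0,R)&=\log{R^2\over4\pi}+2+\gamma_E\,.\nonumber
\end{align}
This is valid when $\mu$ is small enough to overcome the Hagedorn growth of the coefficients. Bessel series of this kind are familiar from \cite{ad,adn}. They leave $A_f$ undetermined, and it is there that (\ref{main}) takes the place of (\ref{ks}).

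\section{Supertraces in Heterotic Ground States}

We now examine what becomes of the limit in (\ref{ks}). We first show that the exponent in (\ref{bound}) cannot be lowered.

Suppose that $\kappa>0$ and that $f_0={\cal O}(e^{\pi\kappa'/y})$ with $0<\kappa'<\kappa$. Put $s=R^2$. At fixed $\tilde R$, eq.\ (\ref{diff}) continues $W$ holomorphically to the half plane $\re s>\kappa'$. Eq.\ (\ref{struct}) continues it to the connected region $\Omega=\{\re s>\kappa',\,|s|>1\}$, because $\lambda_h=s+1/s-2+4h$ avoids $(-\infty,0]$ there. The two continuations agree on $\Omega$.

Take the tachyon with $1-2h=\kappa$. Its $\lambda_h$ vanishes at $s_0=\kappa+i\sqrt{1-\kappa^2}$, which lies inside the half plane and on the boundary of $\Omega$. The function $H$ and all other $\sigma_{h'}$ extend holomorphically across $s_0$, since $\lambda_{h'}(s_0)\ne0$. If $h>0$ the zero is simple, and $\sigma_h$ is $\sqrt{\lambda_h}$ times a non-zero Laurent polynomial in $\lambda_h$. Then $\sigma_h'$ has a branch point at $s_0$. If $h=0$, some $t_\alpha$ with $\alpha\ge1$ is non-zero and $\sigma_0'$ has a pole at $s_0=1$. In both cases $W$ is singular at $s_0$, which is a contradiction. Together with (\ref{bound}) this proves
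\be
\limsup_{y\to0}\;y\log|f_0(y)|=\pi\kappa\qquad\text{whenever }\kappa>0\,.
\label{rate}
\ee

Supersymmetry does not prevent this growth. For compactifications on $K3\times T^2$ without Wilson lines, (\ref{gauge}) becomes \cite{kkpr}
\be
f_i=\t_2\,\Gamma_{2,2}(T,U)\left(b_i-{k_i\over12}\bar\Phi\right),\qquad
\Phi={\hat E_2E_4E_6\over\eta^{24}}-j+1008\,,
\label{k3}
\ee
where $\Gamma_{2,2}=\sum q^{p_L^2/2}\bar q^{p_R^2/2}$ and $b_i$ is the $\beta$-function coefficient. The expansion begins with
\be
\Phi=-{3\over\pi\t_2}\left({1\over q}-240\right)+{\cal O}(q)\,.
\label{phi}
\ee
Thus $t_0=k_i/4\pi$, and the constant in (\ref{main}) is $-2k_i$.

With the positive norm $p_L^2+p_R^2$, the lattice has rank four and unit determinant. The Hermite constant in four dimensions is $\sqrt2$ \cite{cs}, so there is a non-zero vector with $p_L^2+p_R^2\le\sqrt2$. Since $p_L^2-p_R^2$ is an even integer, this vector has $p_L^2=p_R^2$. Combined with the pole in (\ref{phi}), it gives a tachyon with $0<2h\le1/\sqrt2$. All vectors of the same norms contribute with the same sign. Therefore $\kappa\ge1-1/\sqrt2$ for {\em every} $T$ and $U$. The level-matched trace is exponentially unbounded throughout the moduli space, while (\ref{main}) converges.

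Consider now the vacuum amplitude in $D=2\ell+2$ dimensions, with $\ell=1,\dots,4$. Here $\alpha=-\ell$, and $t\equiv t_{-\ell}$ is the net number of proto-gravitons. The supertrace of \cite{dmm} is
\be
\Str{\bf 1}=\lim_{y\to0}\sum_{\rm physical}(-1)^Fe^{-\pi M^2y}=\lim_{y\to0}y^\ell f_0(y)\,.
\ee
By (\ref{rate}) it does not exist if $\kappa>0$.

If $\kappa=0$, the only growing term of $f$ is $t\,\t_2^{-\ell}\bar q^{-1}$. We remove it by subtracting a modular completion, a device also used in \cite{abll}. The functions
\be
F_0=j-744\,,\quad F_1={E_4E_6\over\eta^{24}}\,,\quad F_2={E_4^2\over\eta^{24}}\,,\quad
F_3={E_6\over\eta^{24}}\,,\quad F_4={E_4\over\eta^{24}}
\ee
have weights $0,-2,\dots,-8$. They expand as $F_n=q^{-1}+e_n+{\cal O}(q)$, with $e_n=0$, $-240$, $504$, $-480$, $264$. The combination
\be
\Psi_\ell=\left({\pi\over3}\right)^\ell\sum_{n=0}^\ell{\ell\choose n}(-\hat E_2)^nF_n
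\ee
is modular invariant, and by the binomial theorem its polar part is exactly $\t_2^{-\ell}q^{-1}$. Hence $f-t\bar\Psi_\ell$ is bounded on $\F$, and so on the whole upper half plane. Its $\t_1$ average is then bounded as $y\to0$. The average of $\Psi_\ell$ is a polynomial in $1/y$ with leading term $e_\ell\,y^{-\ell}$. We conclude that for $\kappa=0$
\be
\Str{\bf 1}=-240\,t\,,\quad504\,t\,,\quad-480\,t\,,\quad264\,t\qquad\text{for}\quad D=4,\,6,\,8,\,10\,.
\label{str}
\ee

The proto-graviton is present in every heterotic ground state. It can be cancelled only by a proto-gravitino, which implies a massless gravitino \cite{dienes}. Without supersymmetry, therefore, $t>0$, and $\Str{\bf 1}$ is either undefined or non-zero. For the ten-dimensional $SO(16)\times SO(16)$ string all weights lie in $\Z/2$, so $\kappa=0$. Since $t=8$,
\be
\Str{\bf 1}=2112\,,
\ee
instead of the value zero given in \cite{dmm}.

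One can also see where the argument of \cite{dmm} for $D>2$ fails. It places the transverse dimensions in a box and takes the volume to infinity at the end. In a large box the momentum modes of the proto-graviton are tachyons with small $h>0$. Then $\kappa>0$, and the limit $y\to0$ does not exist at finite volume. Tachyon-free type II strings have no terms with $h+\hb<0$, and are not affected.

\section{IR Flow Equations for Single Couplings}

Differentiating (\ref{main}) gives an exact flow for each single coupling, in any ground state with properties (a)--(c):
\be
\mu\partial_\mu\Delta_f=\int_0^\infty{dy\over y^2}\;\mu\partial_\mu G_{FT}(\mu,y)\,f_0(y)\;,\qquad0<\mu<{1\over2}\,.
\label{flow}
\ee
By (\ref{diff}) this also holds for $\kappa=1$. The IRFE of \cite{kk} is a stronger kind of statement, since it closes on the coupling itself. For a difference $\Delta_{AB}$ of gauge couplings of equal level in a $Z_2\times Z_2$ orbifold it reads
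\be
({\cal D}-\nabla^2)\Delta_{AB}=0\;,\qquad
{\cal D}={1\over4}\left[(\mu\partial_\mu)^2-2\mu\partial_\mu\right],\qquad
\nabla^2=4T_2^2\,\partial_T\partial_{\bar T}\,.
\label{irfe}
\ee

We ask whether the single coupling (\ref{k3}) obeys such an equation. In the $Z_2\times Z_2$ orbifold the coupling is a sum of three such terms, up to normalisation, one for each torus \cite{pr,kkpr}. Only one of them depends on a given $T$, so we allow for a right-hand side independent of $T$. The Laplacians in $T$ and in $U$ act identically on $\Gamma_{2,2}$, and it is enough to keep one.

We stay away from the lines of enhanced symmetry. Then (\ref{bessel}), (\ref{w}) and (\ref{phi}) give
\be
\Delta_i(\mu)=A_{f_i}(T,U)+b_i\left(2+\gamma_E-\log\pi\mu^2\right)-40\,k_i\,\mu^2+B(\mu,T,U)\,,
\label{exp}
\ee
where $B$ is the Bessel series of the massive terms. Their coefficients grow like $e^{2\pi M}$ times a power. Hence $B$ converges with all its derivatives for $\mu<1/2$, and is exponentially small as $\mu\to0$.

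The moduli dependence of $A_{f_i}$ follows from a standard argument \cite{dkl,kkpr,afp}. Write
\be
\Phi=\Phi_2-6F_0\;,\qquad
\Phi_2=\hat E_2F_1+5F_0+264=-6\left(q\partial_q+{1\over2\pi\t_2}\right)F_1\,.
\ee
The functions $\phi=1,F_0,\Phi_2$ are eigenfunctions of the Laplacian in $\t$, with eigenvalues $0,0,2$. Their $\t_1$ averages are $\phi_0=1$, $0$ and $720/(\pi\t_2)$. Let $A[\phi]$ be the constant $A_f$ for $f=\t_2\Gamma_{2,2}\bar\phi$. On $\t_2\Gamma_{2,2}$ the Laplacians in $T$ and $\t$ coincide. Green's formula on $\F_L$ produces the boundary term $\phi_0(L)-L\phi_0'(L)$, up to exponentially small corrections. Thus
\be
\nabla^2A[1]=1\;,\qquad\nabla^2A[F_0]=0\;,\qquad\nabla^2A[\Phi_2]=2A[\Phi_2]\,.
\ee
Since ${\cal D}\log\mu^2=-1$ and ${\cal D}\mu^2=0$, the operator ${\cal D}-\nabla^2$ maps $\Delta_i-B$ to $k_iA[\Phi_2]/6$. We obtain
\be
(\nabla^2-2)({\cal D}-\nabla^2)\,\Delta_i={\cal O}(\mu^N)\qquad\text{for every }N\,.
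\label{allorders}
\ee
To all orders in $\mu$ the conjecture of \cite{kk} is therefore true.

It cannot be made exact. Suppose that $P(\mu\partial_\mu,\nabla^2)\Delta_i$ is independent of $T$, for some non-zero polynomial $P$ with constant coefficients. Multiplying $P$ by $\nabla^2$, we may assume that $P\Delta_i=0$. Now $P(\Delta_i-B)$ is a combination of $1$, $\log\mu$ and $\mu^2$, whereas $PB$ is exponentially small. They must vanish separately, so $PB=0$.

Choose $U$ inequivalent to $i$ and $e^{2\pi i/3}$, and take $T\ne U$ close to $U$. The lightest massive terms then come from the single pair of lattice vectors that becomes massless at $T=U$, combined with the pole in (\ref{phi}). They have $a_1=0$, $a_0=k_i/2\pi$ and
\be
M={|T-U|\over\sqrt{T_2U_2}}=2\sinh{\rho\over2}\;,\qquad|\nabla M|^2=1+{M^2\over4}\,,
\ee
where $\rho$ is the hyperbolic distance between $T$ and $U$. From (\ref{w}),
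\be
B=2\sqrt2\,k_i\,M^{3/2}\mu^{1/2}\,e^{-\pi M/\mu}\left[1+{\cal O}(\mu)\right],
\ee
and this may be differentiated, as the Bessel series can. To leading order $\mu\partial_\mu$ acts as $\pi M/\mu$, and $\nabla^2$ acts as $\pi^2|\nabla M|^2/\mu^2$. Give these two operators the weights one and two, and let $P_n\ne0$ be the part of $P$ of highest weight $n$. The leading term of $PB=0$ is
\be
P_n\!\left(M,\,1+{M^2\over4}\right)=M^nP_n\!\left(1,\,{1\over4}+{1\over M^2}\right)=0\,.
\ee
This must hold for an interval of values of $M$, which forces $P_n=0$. This is a contradiction, so no such $P$ exists.

The obstruction is proportional to $k_i$ and comes again from the unphysical tachyon, now dressed with momentum and winding. It cancels in $\Delta_{AB}$ together with the whole of $\Phi$, which is why (\ref{irfe}) is exact.

\section{Further Directions}

We have taken the powers $\alpha$ to be integers. In odd dimensions they are half-integers. The functions $\sigma_h$ then acquire logarithms, and the last contour deformation of section 3 meets a branch point. This case requires a separate analysis.

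The argument of section 6 excludes equations with constant coefficients in $\mu\partial_\mu$ and the Laplacian. It does not exclude a closed system that relates a gauge coupling to other amplitudes, for instance to its derivatives with respect to Wilson lines. It would be interesting to know whether one exists.

Scalar masses have also been expressed through supertraces by means of (\ref{ks}) \cite{ad}. In heterotic ground states these expressions, and the conclusions about hierarchies drawn from them, should be re-examined with (\ref{main}) and (\ref{flat}).

Finally, all our results are at one loop. We do not know whether the condition at the self-dual radius has a counterpart at higher genus.

\end{document}
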